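\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}

\title{Singular vectors and Pieri type rules for $GL(n|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Heidersdorf and Weissauer on the
tensor product of the irreducible $GL(n|n)$-modules $S^i=[i,0,\ldots,0]$. The
singular vectors of $S^i\otimes S^j$ are computed for all $n$ at once from the
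classical Pieri rule, and the decomposition is read off from them. We also
obtain the conjectured formula for the socle.
\end{abstract}

\maketitle

\section{Introduction}

Pieri's rule says that a product of two symmetric powers of the standard
representation of $GL(n)$ is multiplicity free, with constituents indexed by
partitions with at most two rows. For $GL(m|n)$ the classical rules survive for
covariant tensors \cite{BR} \cite{Sergeev}, and there is a decomposition law for
mixed tensors \cite{H}. Neither covers the nontrivial irreducible modules in the
principal block of $GL(n|n)$. The simplest family of such modules is
\[ S^i=L(i,0,\ldots,0\,|\,0,\ldots,0,-i). \]
For $\mathfrak{psl}(2|2)$ the products $S^i\otimes S^j$ were found by G\"otz,
Quella and Schomerus \cite{GQS}, who explain their method in examples.
Heidersdorf and Weissauer \cite{HW} decomposed them for every $GL(n|n)$. They
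compute in Deligne's category $\underline{Rep}(GL_0)$, use Khovanov algebras and
the branching rule of \cite{HW-DS} to settle $n=2$, and pass to $n\geq 3$ through
the Tannaka groups of \cite{HW-T}. The proof below needs none of these tools and
no induction.

\subsection{The main results}
Write $[\lambda_1,\ldots,\lambda_n]$ for the irreducible module of highest weight
$(\lambda_1,\ldots,\lambda_n\,|-\lambda_n,\ldots,-\lambda_1)$, and
$B=[1,\ldots,1]$ for the Berezinian. If $n=1$ or $j=0$, then $S^i\otimes S^j=S^{i+j}$.
So we assume throughout that
\[ n\geq 2,\qquad i\geq j\geq 1,\qquad N=i+j. \]

\begin{thm}\label{main}
There is a decomposition
\[ S^i\otimes S^j\ \cong\ \delta_{ij}\,[i-1,i-1,0,\ldots,0]\ \oplus\ M_{ij}\ \oplus
\bigoplus_{0\leq a,b\leq j,\ a\neq b} L_{ab} \]
with the following properties.
\begin{enumerate}
\item $L_{ab}=L(N-a,a,0,\ldots,0\,|\,0,\ldots,0,-b,b-N)$ is irreducible of
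atypicality $n-2$.
\item $M_{ij}$ is maximal atypical and indecomposable. Its socle and its cosocle
are isomorphic to $\bigoplus_{a=0}^{j-1}[N-1-a,a,0,\ldots,0]$.
\item For $n=2$ the Loewy layers of $M_{ij}$ are
\[ \begin{pmatrix}
\bigoplus_{a=0}^{j-1}B^aS^{N-1-2a}\\[3pt]
\bigoplus_{a=0}^{j}(B^a\oplus B^{a-1})S^{N-2a}\ \oplus\ \delta_{ij}B^{i-2}\\[3pt]
\bigoplus_{a=0}^{j-1}B^aS^{N-1-2a}
\end{pmatrix}. \]
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{HW}, that is, the final corollaries of
sections 5, 6 and 7 there. The first summand equals $B^{i-1}$ if $n=2$. The
introduction of \cite{HW} writes $B^{i-1}$ for all $n$, which has to be corrected
as above, as the $GL(3|3)$-examples in \cite[Section 8]{HW} already show. For
$n\geq 3$ the formula for the socle is part of \cite[Conjecture 8.1]{HW}.

\subsection{Summary of the proof}
Let $\g_1\subset\mathfrak{gl}(n|n)$ be the upper right block. Every nonzero
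submodule of $T=S^i\otimes S^j$ meets the space of invariants $I=T^{\g_1}$, so we
compute $I$.

\subsubsection{Step 1: Two tangent spaces}
The part of highest degree of $T$ consists of polynomials in four vectors
$x,y,x',y'$. An invariant $d$ steps below it is determined by an element of the
$d$-th exterior power of the intersection of two tangent spaces to the variety of
rank one matrices, at $x\otimes y$ and at $x'\otimes y'$. This intersection is a
plane. Hence $d\leq 2$, and the Pieri rule bounds what remains.

\subsubsection{Step 2: A chain of singular vectors}
The maximal atypical singular vectors of highest degree have weights $[N-a,a,0,\ldots,0]$.
One formula shows that the submodules generated by two consecutive ones
intersect. This ties all of them to one indecomposable summand, and (1) and (2)
follow.

\subsubsection{Step 3: The case $n=2$}
The middle layer in (3) comes from a single identity of Laurent polynomials.

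\medskip
The intersection in step 1 is the classical computation of the secant defect of
the Segre variety by Terracini's lemma. The operators $e,f$ below are those of
$(GL(n),GL(2))$-duality \cite{Howe}. A link between $\mathfrak{gl}(m|n)$-modules
and matrices of low rank is known from work on syzygies, see \cite{RW}.
Lemma \ref{squares} uses the functor of Duflo and Serganova \cite{GHSS}, as does
\cite{HW}, but only its formal properties.

\section{The general linear supergroup}

\subsection{Representations}
The ground field $k$ is algebraically closed of characteristic $0$. Let
$V=V_0\oplus V_1=k^{n|n}$, $G_0=GL(V_0)\times GL(V_1)$ and
$\g=\mathfrak{gl}(V)=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_1=V_0\otimes V_1^\vee$.
As in \cite{HW} we work in the category $\calR_n$ of finite dimensional
$GL(n|n)$-modules on which $(1,-1)\in G_0$ acts as the parity operator. For
non-increasing $\lambda,\mu\in\Z^n$ let $L(\lambda;\mu)$ and $L_0(\lambda;\mu)$ be
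the irreducible modules of $GL(n|n)$ and $G_0$ with highest weight
$(\lambda_1,\ldots,\lambda_n\,|-\mu_n,\ldots,-\mu_1)$. We put
$[\lambda]_0=L_0(\lambda;\lambda)$ and omit trailing zeros.

The \emph{degree} of a weight is the sum of its first $n$ entries. This grades
every module $W$, and $\g_{\pm1}$ has degree $\pm1$. The part $W^{top}$ of highest
degree lies in $W^{\g_1}$; in particular $W^{\g_1}\neq0$ if $W\neq0$. We use the
following standard facts \cite{Kac} \cite{Brundan} \cite{CW}.

\begin{itemize}
\item[(F1)] For $L=L(\lambda;\mu)$ we have $L^{\g_1}=L^{top}=L_0(\lambda;\mu)$. A
copy of $L_0(\lambda;\mu)$ in any $W^{\g_1}$ generates a quotient of the Kac module
$\Lambda(\g_{-1})\otimes L_0(\lambda;\mu)$. The Kac module has the same central
character as $L$, and it equals $L$ if $L$ is typical.
\item[(F2)] The atypicality of $L(\lambda;\mu)$ is the number of common elements of
the sets $\{\lambda_r-r\}$ and $\{\mu_r-r\}$. Two irreducible modules have the
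same central character if and only if deleting the common elements leaves the
same ordered pair of sets.
\item[(F3)] There is an exact duality $W\mapsto W^*$ which commutes with tensor
products and preserves characters. In particular it fixes irreducible modules.
\end{itemize}

Every $W$ is the direct sum of its generalized eigenspaces for the centre of
$U(\g)$. We write $W_\Gamma$ for the one belonging to the trivial central
character. It is the maximal atypical part of $W$.

\subsection{Two general lemmas}

\begin{lem}\label{irreducible}
If $W\cong W^*$ and $W^{\g_1}$ is irreducible under $G_0$, then $W$ is irreducible.
\end{lem}

\begin{proof}
We have $W^{\g_1}=W^{top}$, and every nonzero submodule contains this space. So
$L=\soc W$ is irreducible and occurs only once as a composition factor. By duality
there is a surjection $W\to L$. It cannot vanish on $L$, so $L$ is a direct
summand. Since $L$ is the whole socle, $W=L$.
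\end{proof}

\begin{lem}\label{squares}
The module $(S^i\otimes S^i)_\Gamma$ is decomposable: both $(\Sym^2S^i)_\Gamma$ and
$(\Lambda^2S^i)_\Gamma$ are nonzero.
\end{lem}

\begin{proof}
Let $Z=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\g_1$ and let
$H(W)=\ker Z/\operatorname{im}Z$, graded by degree. By the K\"unneth formula $H$
commutes with tensor products, symmetric and exterior powers, and ordinary duals
\cite[Section 2]{GHSS}. From $H(V)=0$ we get $H(\g)=0$, hence $H(\g U(\g))=0$ by
the PBW theorem. So central elements of $\g U(\g)$ have the form $[Z,u]$ and
kill $H(W)$. This shows $H(W)=H(W_\Gamma)$.

Let $L=[\lambda]$. The image of $Z$ in $L^{top}$ is $[Z,\g_{-1}]L^{top}$, and
$[Z,\g_{-1}]$ is the diagonal $\mathfrak{gl}(n)$ in $\g_0$. Under the diagonal,
$L^{top}$ is the tensor product of a module with its dual, so it has a trivial
quotient. Hence $H(L)$ is nonzero in the highest degree of $L$.

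Apply this to $S^i$ and to its dual, which is again maximal atypical. We find that
$H(S^i)$ is nonzero in the highest and in the lowest degree of $S^i$. These degrees
differ, because $[Z,\g_{-1}]$ acts nontrivially on $S^i$. So $H(S^i)$ has total
dimension at least $2$, and its symmetric and exterior squares are nonzero.
\end{proof}

\section{The polynomial model}

\subsection{The Pieri rule}
Let $x=(x_1,\ldots,x_n)$ be the standard basis of $V_0$. Let $y=(y_1,\ldots,y_n)$ be
the basis of $V_1^\vee$ in which $y_s$ is the $(2n+1-s)$-th coordinate on $V$. Let
$x',y'$ be second copies of $x,y$. We treat all of these as commuting variables. A
bar over a polynomial, space or operator means that $x,x'$ are replaced by $y,y'$.

Let $P_{u,v}$ be the space of polynomials of bidegree $(u,v)$ in $(x,x')$. By the
Pieri rule $P_{u,v}=\bigoplus_{a=0}^{\min(u,v)}P^a_{u,v}$, where $P^a_{u,v}$ is the
irreducible $GL(V_0)$-module of highest weight $(u+v-a,a)$ with highest weight vector
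\[ p^a_{u,v}=\Delta^a\,x_1^{u-a}\,(x_1')^{v-a},\qquad \Delta=x_1x_2'-x_2x_1'. \]
The derivations $e=\sum_r x_r\partial_{x_r'}$ and $f=\sum_r x_r'\partial_{x_r}$
commute with $GL(V_0)$ and kill the minors $x_rx_s'-x_sx_r'$. Hence
\begin{equation}\label{ef}
e\,p^a_{u,v}=(v-a)\,p^a_{u+1,v-1},\qquad f\,p^a_{u,v}=(u-a)\,p^a_{u-1,v+1}.
\end{equation}
So the $P^a_{u,v}$ are the eigenspaces of $ef$ on $P_{u,v}$, with the distinct
eigenvalues $(u-a)(v-a+1)$. It follows that multiplication by a minor maps
$P^a_{u,v}$ into $P^{a+1}_{u+1,v+1}$.

For a vector $\phi$ of polynomials put $\dv_x\phi=\sum_r\partial_{x_r}\phi_r$.
Euler's formula gives $\dv_x(p\,x)=(n+u)p$ if $p$ has degree $u$ in $x$.

\subsection{The two highest degrees}
Let $T_d$ be the part of degree $N-d$ of $T=S^i\otimes S^j$. We use $x,y$ for the
first factor and $x',y'$ for the second. Then
\[ T_0=P_{i,j}\otimes\bar P_{i,j}=\bigoplus_{0\leq a,b\leq j}U_{ab},\qquad
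U_{ab}=P^a_{i,j}\otimes\bar P^b_{i,j}\cong L_0(N-a,a;N-b,b). \]
The matrix units $X_{rs}=E_{r,2n+1-s}$ and $Y_{rs}=E_{2n+1-s,r}$ are bases of $\g_1$
and $\g_{-1}$. On polynomials in $x,y$ we have
\begin{equation}\label{bracket}
[X_{rs},Y_{r's'}]=\delta_{ss'}\,x_r\partial_{x_{r'}}-\delta_{rr'}\,y_s\partial_{y_{s'}}.
\end{equation}
Superscripts $1,2$ will denote the actions on the two factors of $T$. Thus $X_{rs}$
acts as $X^1_{rs}+X^2_{rs}$, and odd operators with different superscripts
anticommute. By (F1) the space $T_1$ is spanned by the vectors
\[ Y^\nu(\phi,\psi)=\sum_{r,s}Y^\nu_{rs}(\phi_r\psi_s),\qquad
\nu=1,2,\quad \phi\in(P_{i,j})^{\oplus n},\quad \psi\in(\bar P_{i,j})^{\oplus n}. \]
For $t\in T_1$ let $X^\nu t$ be the matrix of polynomials $(X^\nu_{rs}t)_{r,s}$. We view
it in $F^n\otimes_F F^n$, where $F=k(x,y,x',y')$. Since all $X^\nu_{rs}$ kill $T_0$,
we have $X^1Y^2(\phi,\psi)=X^2Y^1(\phi,\psi)=0$, and \eqref{bracket} gives
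\begin{equation}\label{key}
\begin{aligned}
X^1Y^1(\phi,\psi)&=(\dv_x\phi)\;x\otimes\psi-(\dv_y\psi)\;\phi\otimes y,\\
X^2Y^2(\phi,\psi)&=(\dv_{x'}\phi)\;x'\otimes\psi-(\dv_{y'}\psi)\;\phi\otimes y'.
\end{aligned}
\end{equation}
By \eqref{key} and Euler's formula, every $t\in T_1$ satisfies
\begin{gather}
X^1t\in x\otimes F^n+F^n\otimes y,\qquad X^2t\in x'\otimes F^n+F^n\otimes y',
\label{tangent}\\
\sum_{r,s}\partial_{x_r}\partial_{y_s}X^1_{rs}t=0,\qquad
\sum_{r,s}\partial_{x'_r}\partial_{y'_s}X^2_{rs}t=0. \label{divergence}
\end{gather}

\section{The singular vectors}

Put $I=T^{\g_1}$ and $I_d=I\cap T_d$, so that $I_0=T_0$.

\subsection{Upper bounds}
Extend $x,x'$ and $y,y'$ to bases of $F^n$. In the product basis one sees that the
two spaces in \eqref{tangent} intersect in the plane spanned by
\[ \xi=x\otimes y',\qquad \eta=x'\otimes y. \]

\begin{lem}\label{plane}
We have $I_d=0$ for $d\geq3$. For $t\in I_1$ there are
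$g\in P_{i-1,j}\otimes\bar P_{i,j-1}$ and $g'\in P_{i,j-1}\otimes\bar P_{i-1,j}$ with
\[ X^1t=g\,\xi-g'\eta. \]
For $t\in I_2$ there is $h\in P_{i-1,j-1}\otimes\bar P_{i-1,j-1}$ with
\[ X^1(X^1_{rs}t)=h\,\eta_{rs}\,\xi-h\,\xi_{rs}\,\eta\quad\text{for all }r,s. \]
The maps $t\mapsto(g,g')$ and $t\mapsto h$ are injective and $G_0$-equivariant.
\end{lem}

\begin{proof}
The $X^1_{rs}$ anticommute with $\g_1$, so they map $I_d$ to $I_{d-1}$. On $I$ we
have $X^1_{rs}=-X^2_{rs}$. An element of $I$ killed by all $X^1_{rs}$ therefore lies
in $(S^i)^{\g_1}\otimes(S^j)^{\g_1}=T_0$. Hence $t\in I_d$ is determined by the
alternating tensor with polynomial entries
\[ \omega_t=(X^1_{r_1s_1}\cdots X^1_{r_ds_d}\,t)\in(F^n\otimes F^n)^{\otimes d}. \]
For $d=1$ the matrix $\omega_t=X^1t=-X^2t$ lies in $F\xi+F\eta$ by \eqref{tangent}.
For any $d\geq1$ this applies to the first slot of $\omega_t$, and hence to every
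slot. So $\omega_t\in\Lambda^d(F\xi+F\eta)$. This proves the vanishing and gives the two
formulas, with unique $g,g',h\in F$.

Two of the entries of $\xi\wedge\eta$ are $y_1y_1'\Delta$ and $-x_1x_1'\bar\Delta$.
They are coprime. So a multiple of $\xi\wedge\eta$ has polynomial entries only if
the factor is a polynomial. We apply this to $\omega_t\wedge\eta$ and
$\omega_t\wedge\xi$ if $d=1$, and to $\omega_t$ if $d=2$. It follows that $g,g',h$
are polynomials, and their degrees are as stated. Equivariance holds because
$X_{rs}$, $\xi_{rs}=x_ry_s'$ and $\eta_{rs}=x_r'y_s$ transform alike under $G_0$.
\end{proof}

\begin{lem}\label{bound}
The $G_0$-module $I_1$ embeds in $\bigoplus_{a=0}^{j-1}[N-1-a,a]_0$, and $I_2$
embeds in $\delta_{ij}[i-1,i-1]_0$.
\end{lem}

\begin{proof}
Let $t\in I_1$. Insert $X^1t=-X^2t=g\xi-g'\eta$ into \eqref{divergence}. After
cancelling the Euler factors $n+i-1$ and $n+j-1$ we get
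\begin{equation}\label{system}
\bar fg=fg',\qquad eg=\bar eg'.
\end{equation}
By \eqref{ef}, $\bar f$ is injective on $\bar P_{i,j-1}$. So $g'$ determines $g$ and
hence $t$. Moreover
\[ efg'=e\bar fg=\bar feg=\bar f\bar eg'. \]
On $P^a_{i,j-1}\otimes\bar P^b_{i-1,j}$ the operators $ef$ and $\bar f\bar e$ are the
scalars $(i-a)(j-a)$ and $(i-b)(j-b)$. As $a,b\leq j$, they agree only if $a=b$. So
$g'$ lies in $\bigoplus_{a<j}P^a_{i,j-1}\otimes\bar P^a_{i-1,j}$, which is the first
claim.

Let $t\in I_2$. The first equation of \eqref{system} for $X^1_{rs}t$ reads
$\bar f(hx_r'y_s)=f(hx_ry_s')$. The term $hx_r'y_s'$ occurs on both sides, and what is
left is $(\bar fh)\eta=(fh)\xi$. Hence $fh=\bar fh=0$. By \eqref{ef} the kernel of
$f$ on $P_{i-1,j-1}$ is zero if $i>j$, and is $P^{i-1}_{i-1,i-1}$ if $i=j$. The same
holds for $\bar f$.
\end{proof}

\subsection{The chain}

\begin{lem}\label{chain}
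We have $I_1=\bigoplus_{a=0}^{j-1}U_a'$ with $U_a'\cong[N-1-a,a]_0$, and
\[ U_a'\ \subset\ \g_{-1}U_{aa}\ \cap\ \g_{-1}U_{a+1,a+1}. \]
\end{lem}

\begin{proof}
Fix $0\leq a<j$ and put $p=p^a_{i-1,j}$, $p'=p^a_{i,j-1}$. For scalars $\alpha,\beta$ let
\[ \phi=\alpha p\,x+\beta p'x',\qquad
t=\sum_{r,s}Y_{rs}(\phi_r\bar\phi_s)=Y^1(\phi,\bar\phi)+Y^2(\phi,\bar\phi). \]
By \eqref{ef} and Euler's formula
\begin{align*}
\dv_x\phi&=\bigl((n+i-1)\alpha+(i-a)\beta\bigr)\,p,\\
\dv_{x'}\phi&=\bigl((j-a)\alpha+(n+j-1)\beta\bigr)\,p'.
\end{align*}
These equal $\theta\alpha p$ and $\theta\beta p'$ in the two cases
\[ (\alpha,\beta,\theta)=(i-a,\ j-a,\ n+N-1-a)\quad\text{and}\quad(1,\ -1,\ n+a-1). \]
In both cases $\theta\alpha\beta\neq0$, and \eqref{key} gives
\[ X^1t=\theta\alpha\beta\,(p\,\bar p'\,\xi-p'\bar p\,\eta)=-X^2t. \]
So $t\in I_1$. By lemma \ref{plane}, $t/(\theta\alpha\beta)$ is the same vector in both
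cases, and it generates a $G_0$-module $U_a'\cong[N-1-a,a]_0$. By lemma \ref{bound}
these modules exhaust $I_1$.

In the first case
$\phi_r=\Delta^a\,(x_r\partial_{x_1}+x_r'\partial_{x_1'})\,p^0_{i-a,j-a}$ lies in
$\Delta^aP^0_{i-a,j-a}\subset P^a_{i,j}$. So $t\in\g_{-1}U_{aa}$. In the second case
$\phi_r=(x_rx_1'-x_1x_r')\,p^a_{i-1,j-1}$ lies in $P^{a+1}_{i,j}$. So
$t\in\g_{-1}U_{a+1,a+1}$.
\end{proof}

\section{The decomposition in $\calR_n$}

We have shown that
\[ I=\bigoplus_{0\leq a,b\leq j}U_{ab}\ \oplus\ \bigoplus_{0\leq a<j}U_a'\ \oplus\ I_2 \]
is a multiplicity free $G_0$-module. So in any direct sum decomposition of $T$, each
irreducible constituent of $I$ lies in one of the summands. Each nonzero summand
contains at least one constituent.

\subsection{The lower atypical summands}

\begin{cor}\label{lower}
We have $T\cong T_\Gamma\oplus\bigoplus_{a\neq b}L_{ab}$, and these $L_{ab}$ have
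atypicality $n-2$.
\end{cor}

\begin{proof}
For $a\neq b$ the two sets in (F2) attached to $L_{ab}$ have the $n-2$ elements
$-3,\ldots,-n$ in common. What is left are the disjoint sets $\{N-a-1,a-2\}$ and
$\{N-b-1,b-2\}$. So these $L_{ab}$ have distinct nontrivial central characters. All
other constituents of $I$ have the form $[\lambda]_0$ and lie in $T_\Gamma$ by (F1).
Hence the other generalized eigenspaces of the centre in $T$ are modules $W_{ab}$,
$a\neq b$, with $W_{ab}^{\g_1}=U_{ab}$. They are $*$-selfdual since $T$ is.
Lemma \ref{irreducible} gives $W_{ab}\cong L_{ab}$.
\end{proof}

\subsection{Indecomposability}

\begin{cor}\label{indecomposable}
We have $T_\Gamma\cong M\oplus\delta_{ij}[i-1,i-1]$, where $M\cong M^*$ is
indecomposable and $M^{\g_1}=\bigoplus_{a\leq j}U_{aa}\oplus\bigoplus_{a<j}U_a'$.
\end{cor}

\begin{proof}
Decompose $T_\Gamma$ into indecomposable modules. By lemma \ref{chain} the summands
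containing $U_{aa}$ and $U_{a+1,a+1}$ both contain $U_a'$, so they coincide. Hence
one summand $M$ contains all $U_{aa}$ and all $U_a'$. The sum $W$ of the others has
$W^{\g_1}\subset I_2$. If $i>j$, then $I_2=0$ and $W=0$.

If $i=j$, then $W\neq0$ by lemma \ref{squares}. So $W^{\g_1}=I_2\cong[i-1,i-1]_0$, and
$W$ is indecomposable. The highest degrees of $M$ and $W$ differ, and
$T_\Gamma\cong T_\Gamma^*$. By the Krull--Schmidt theorem $M\cong M^*$ and $W\cong W^*$.
Lemma \ref{irreducible} gives $W\cong[i-1,i-1]$.
\end{proof}

\subsection{The socle}

\begin{cor}\label{socle}
The socle and the cosocle of $M$ are $\bigoplus_{a=0}^{j-1}[N-1-a,a]$.
\end{cor}

\begin{proof}
An irreducible submodule $L\subset M$ is generated by $L^{\g_1}$, which is some $U_{aa}$
or some $U_a'$. The first case is impossible, since $L$ would also contain $U_a'$ or
$U_{a-1}'$. Conversely let $L$ be generated by $U_a'$. Then $L^{top}=U_a'$, and $M$ has no
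$\g_1$-invariants of lower degree. So every nonzero submodule of $L$ contains $U_a'$,
and $L$ is irreducible. This determines the socle, and $M\cong M^*$ gives the cosocle.
\end{proof}

Parts (1) and (2) of theorem \ref{main} are now proved, with $M_{ij}=M$.

\begin{remark}
Put $s_i=\sdim S^i$. The functor $H$ preserves superdimensions and kills the $L_{ab}$
with $a\neq b$. So $\sdim M_{ij}=s_is_j$ for $i>j$. For $i=j$ the two maximal atypical
summands are those of lemma \ref{squares}, with superdimensions $s_i(s_i\pm1)/2$. The
known value $|s_i|=\min(i+1,n)$ \cite{HW-DS} shows that none of these vanishes.
\end{remark}

\section{The $GL(2|2)$-case: Loewy layers}

In this section $n=2$, so that $[a+m,a]=B^aS^m$.

\subsection{Characters}
All weights that occur have the form $(\lambda_1,\lambda_2\,|-\mu_2,-\mu_1)$ with
$\lambda_1+\lambda_2=\mu_1+\mu_2$. We record such a weight by the monomial
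$q^{\lambda_1+\lambda_2}z^{\lambda_1-\lambda_2}w^{\mu_1-\mu_2}$. Thus $\ch B=q^2$. For
$m\in\Z$ let $\chi_m=(z^{m+1}-z^{-m-1})/(z-z^{-1})$, and let $\bar\chi_m$ be the same
expression in $w$. Put $\tau=q+q^{-1}$ and
\[ \sigma_m=\tau\chi_m\bar\chi_m+\chi_{m+1}\bar\chi_{m-1}+\chi_{m-1}\bar\chi_{m+1}. \]
Note that $\sigma_0=\tau$ and $\sigma_{-1}=-2$. The next formula is well known, compare
\cite[Section 2.2]{GQS}.

\begin{lem}\label{character}
For $m\geq1$ we have $\ch S^m=q^{m-1}\sigma_m$.
\end{lem}

\begin{proof}
An odd reflection in a simple root $\gamma$ replaces a highest weight $\nu$ by
$\nu-\gamma$ if $(\nu,\gamma)\neq0$, and otherwise keeps it \cite[Section 1.4]{CW}. The
successive reflections in $\epsilon_2-\epsilon_3$, $\epsilon_1-\epsilon_3$,
$\epsilon_2-\epsilon_4$, $\epsilon_1-\epsilon_4$ replace $\g_1$ by $\g_{-1}$ in the Borel
subalgebra. Starting from $(m,0\,|\,0,-m)$, only the second and third change the weight.
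So the part of lowest degree of $S^m$ is $[m-1,-1]_0$, in degree $m-2$. Together with
$[m,0]_0$ it gives the first term of $\sigma_m$.

By (F1) and \eqref{key} for a single factor, the part of degree $m-1$ is isomorphic to
the image of $\pi\otimes1-1\otimes\bar\pi$ on
$(V_0^\vee\otimes\Sym^mV_0)\otimes(V_1\otimes\Sym^mV_1^\vee)$, where
$\pi(\phi)=(\dv_x\phi)\,x$. Now $\pi$ is $m+1$ on the summand with character
$\chi_{m-1}$, and $0$ on the one with character $\chi_{m+1}$. This gives the other two
terms.
\end{proof}

Put $c_m=(zw)^m+(zw)^{-m}$, $d_m=(z/w)^m+(w/z)^m$, $C=\tau+c_1$ and $D=\tau+d_1$. Then
$\ch\Lambda(\g_{-1})=q^{-2}CD$.

\begin{lem}\label{identity}
For all $l,m\in\Z$ we have
\[ \sigma_m\sigma_l+\sigma_{m+l+1}+\sigma_{m-l-1}=CD\,\chi_m\chi_l\,\bar\chi_m\bar\chi_l. \]
\end{lem}

\begin{proof}
Since $C-D=(z-z^{-1})(w-w^{-1})$, the definitions give
\[ (C-D)\chi_{u-1}\bar\chi_{u-1}=c_u-d_u,\qquad (C-D)\sigma_{u-1}=Dc_u-Cd_u. \]
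Take $u=m+1$ and $v=l+1$, and use $c_{u+v}+c_{u-v}=c_uc_v$ and $d_{u+v}+d_{u-v}=d_ud_v$.
After multiplication by $(C-D)^2$ the claim becomes
\begin{multline*}
(Dc_u-Cd_u)(Dc_v-Cd_v)+(C-D)(Dc_uc_v-Cd_ud_v)\\ =CD(c_u-d_u)(c_v-d_v),
\end{multline*}
which holds on expanding.
\end{proof}

The case $l=0$ reads
\begin{equation}\label{kac}
CD\,\chi_m\bar\chi_m=\tau\sigma_m+\sigma_{m+1}+\sigma_{m-1}.
\end{equation}

\subsection{The middle layer}
Call the class of $m$ modulo $2$ the \emph{parity} of $B^aS^m$. The following lemma is
also visible in the Ext-quiver recalled in \cite[Section 5.1]{HW}.

\begin{lem}\label{parity}
A maximal atypical module whose composition factors all have the same parity is
semisimple.
\end{lem}

\begin{proof}
Suppose that $W$ is a nonsplit extension of two irreducible modules of the same parity.
After applying $*$ if necessary and twisting by a power of $B$, we may assume that its
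irreducible quotient is $S^m$ and that $W$ has highest degree $m$. By (F1), $W$ is then
a quotient of the Kac module $K$ of $S^m$.

The character of $K$ is $q^{m-2}$ times \eqref{kac}. So $K$ has length at least three.
Its only composition factors of the parity of $m$ are $S^m$ and $B^{-1}S^m$ if $m\geq1$,
and $\one$ and $B^{-2}$ if $m=0$. The second of these must be the submodule of $W$, and
it reaches the lowest degree $m-4$ of $K$. But $K$ is free over $\Lambda(\g_{-1})$. So
every nonzero submodule of $K$ meets, and hence contains, the part
$\Lambda^4(\g_{-1})\otimes[m,0]_0$ of that degree. Thus $W=K$, a contradiction.
\end{proof}

\begin{cor}
For $n=2$ the Loewy layers of $M$ are as in theorem \ref{main}(3).
\end{cor}

\begin{proof}
For $a\neq b$ the module $L_{ab}$ is typical, so its character is
$q^{N-2}CD\chi_{N-2a}\bar\chi_{N-2b}$. We subtract these from
$\ch T=q^{N-2}\sigma_i\sigma_j$. Lemma \ref{identity}, the rule
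$\chi_i\chi_j=\sum_{a=0}^j\chi_{N-2a}$ and \eqref{kac} give
\begin{align*}
q^{2-N}\ch T_\Gamma
&=\sum_{a=0}^jCD\,\chi_{N-2a}\bar\chi_{N-2a}-\sigma_{N+1}-\sigma_{i-j-1}\\
&=\tau\sum_{a=0}^j\sigma_{N-2a}+2\sum_{a=0}^{j-1}\sigma_{N-1-2a}.
\end{align*}
By lemma \ref{character} the $a$-th term of the first sum contributes
$(B^a+B^{a-1})S^{N-2a}$. The one exception is $a=i=j$, where $\tau\sigma_0=\tau^2$
contributes $B^i+2B^{i-1}+B^{i-2}$. In that case one $B^{i-1}$ is the complement of $M$
in $T_\Gamma$.

Since $M$ is indecomposable and not irreducible, $\soc M\subset\rad M$. By
corollary \ref{socle} the second sum accounts exactly for $\soc M$ and $M/\rad M$. So
$\rad M/\soc M$ has the composition factors listed in the middle row of (3). They all
have the parity of $N$, so this module is semisimple by lemma \ref{parity}.

It is the whole socle of $M/\soc M$. Indeed, an irreducible submodule not contained in
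it would embed in $M/\rad M$ and have the parity of $N-1$. Its preimage in $M$ would be
semisimple by lemma \ref{parity}, and larger than $\soc M$. Hence
$\soc M\subset\rad M\subset M$ is the socle filtration. Since $M\cong M^*$, the radical
filtration has the same layers.
\end{proof}

This completes the proof of theorem \ref{main}.

\section{The conjecture of Heidersdorf and Weissauer}

From six tensor products for $GL(3|3)$, \cite[Conjecture 8.1]{HW} predicts the socle of
$M_{ij}$, the second maximal atypical summand of $S^i\otimes S^i$, and the Loewy length
of $M_{ij}$. Theorem \ref{main} agrees with all six examples. Corollary \ref{socle}
proves the prediction for the socle. By corollary \ref{indecomposable} the second
summand is irreducible, as predicted. Its weight is $[i-1,i-1,0,\ldots,0]$, which equals
the conjectured $[i-1,\ldots,i-1,0]$ for $n=3$ and replaces it in general. We do not
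address the prediction that the Loewy length is $3$ for $n\geq3$.

\end{document}
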